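\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Adams Inequality on arbitrary Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp Adams inequality on every $n$-dimensional Hadamard manifold, with no lower curvature bound, for gradients of every order $k<n$ and for the powers $(-\Delta)^{\alpha/2}$, $0<\alpha<n$. The constraint is $\|Du\|_p^p-\lambda\|u\|_p^p\le1$, where $D$ is the operator and $\lambda$ is any number below the best Poincar\'e constant of the manifold. If the sectional curvature is at most $-a^2<0$, the full Poincar\'e constant of the hyperbolic space may be subtracted. We also prove the inequality with exact growth, with a constant independent of the manifold.
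\end{abstract}

\maketitle
\noindent MSC2020 Classification: {\em 46E35, 58J35.}\\
Keywords: {\em Adams inequality, Hadamard manifolds, heat kernel, exact growth.}

\section{Introduction}
This article concerns the borderline Sobolev embedding on a Hadamard manifold, that is, a complete simply connected manifold $(M,g)$ of dimension $n\ge2$ with sectional curvature $K_g\le0$. For an integer $1\le k<n$ let $p=n/k$ and $p'=p/(p-1)$. Write $\nabla^k$ for $\Delta^{k/2}$ or $\nabla\Delta^{(k-1)/2}$, according to the parity of $k$. Extending Moser's theorem \cite{Moser} for $k=1$, Adams \cite{A} found the largest number $\beta_0$ such that
$$\int_\Omega e^{\beta_0|u|^{p'}}dx\le C|\Omega|\qquad\text{for all } u\in C_c^k(\Omega)\text{ with }\|\nabla^ku\|_p\le1,$$
on bounded domains of $\R^n$. Fontana \cite{Fonta} obtained the same exponent on compact manifolds.

When the volume is infinite, the exponential is replaced by $E_m(t)=e^t-\sum_{i<m}t^i/i!$, where $m\ge1$ is an integer. The hyperbolic space was treated in \cite{MS,FontaMo}, among other works. Bertrand and Sandeep \cite{BS} then proved that
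\begin{equation}\label{BS}
\sup_{u\in C^k_c(M),\ \|\nabla^ku\|_p\le1}\ \int_ME_{\lceil p-1\rceil}\big(\beta_0|u|^{p'}\big)\,d\mu<\infty
\end{equation}
on Hadamard manifolds with $K_g\le-a^2<0$ and $Ric_g\ge-(n-1)b^2$. On the same pinched manifolds, Morpurgo and Qin \cite{MQ} established the inequality with exact growth, which had been proved in $\R^n$ in \cite{IMN,MaSa}. The lower curvature bound enters these works through volume and gradient estimates. For $k=1$, a result without it was stated by Yang, Su and Kong \cite{YSK}. Fontana, Morpurgo and Qin \cite{FMQ} pointed out a gap in the proof, and left open whether even the local inequality holds under $K_g\le0$ alone.

A second line of work weakens the constraint to $\|\nabla^ku\|_p^p-\lambda\|u\|_p^p\le1$. On the hyperbolic space, Nguyen \cite{N1,N2} did this for $\lambda$ strictly below the best Poincar\'e constant, assuming $p\ge2n/(n-1)$ when $k\ge2$. At the best constant itself he obtained a weaker inequality, in which one integrates against the Lebesgue measure of the Poincar\'e ball. He proved it for $k=1$ and for $3\le k<n/2$, and left $k=2$ open (see \cite{N2}). For $p=2$, where spectral methods apply, see \cite{WY,LLY,Bh,CM}.

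We treat both questions on all Hadamard manifolds. Throughout, $D$ is one of the following operators of order $\alpha\in(0,n)$, and $p=n/\alpha$:
\begin{align*}
&\text{the scalar case:}&&D=(-\Delta)^\sigma,&&\alpha=2\sigma\text{ any real number};\\
&\text{the gradient case:}&&D=\nabla(-\Delta)^\sigma,&&\alpha=2\sigma+1\text{ an odd integer}.
\end{align*}
Up to sign, every $\nabla^k$ is of this form. With $\omega_{n-1}$ the area of $\mathbb S^{n-1}$, Adams' constant is
\begin{equation}\label{beta0}
\beta_0=\frac{n}{\omega_{n-1}}\,c_D^{-p'},\qquad c_D=\frac{\Gamma(\frac n2-\sigma)}{\pi^{n/2}\,2^\alpha\,\Gamma(\alpha-\sigma)}.
\end{equation}
We work in a space $\X$ of potentials, defined in Section 2.1. It contains $C_c^\infty(M)$, and it contains $C_c^k(M)$ when $D=\pm\nabla^k$. Put
$$Q_\lambda(u)=\|Du\|_p^p-\lambda\|u\|_p^p,\qquad \Lambda(M)=\inf_{u\in\X\setminus\{0\}}\frac{\|Du\|_p^p}{\|u\|_p^p}\ \ge 0 .$$
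The inequality under study is
\begin{equation}\label{aim}
\sup_{u\in\X,\ Q_\lambda(u)\le1}\ \int_ME_m\big(\beta|u|^{p'}\big)\,d\mu<\infty,\qquad\beta>0.
\end{equation}
It fails for $\lambda>\Lambda(M)$, since $Q_\lambda$ then takes negative values. Our main result is the following.

\begin{thm}\label{theorem1}
Let $(M,g)$ be any Hadamard manifold, $\lambda<\Lambda(M)$ and $m\ge p-1$. Then \eqref{aim} holds if and only if $\beta\le\beta_0$.
\end{thm}

Negative values of $\lambda$ are always allowed, and give the inequality of Ruf's type \cite{Ruf}. To bound $\Lambda(M)$ from below, suppose that for some $h>0$
\begin{equation}\label{cheeger}
|\partial\Omega|\ge h\,\mu(\Omega)\quad\text{for all bounded smooth open sets }\Omega\subset M.
\end{equation}
If $K_g\le-a^2<0$, this holds with $h=(n-1)a$. Define
$$\Lambda_h=\Big(\frac hp\Big)^{(\alpha-2\sigma)p}\Big(\frac{h^2}{pp'}\Big)^{\sigma p}.$$
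For $\nabla^k$ and $h=(n-1)a$, this is the best Poincar\'e constant of the hyperbolic space $\mathbb H^n_{-a^2}$ \cite{NN}.

\begin{thm}\label{theorem2}
Let $(M,g)$ be a Hadamard manifold satisfying \eqref{cheeger}. Then $\Lambda(M)\ge\Lambda_h$, and \eqref{aim} holds with $\beta=\beta_0$ whenever
$$\lambda<\Lambda_h\ \text{ and }\ m\ge p-1,\qquad\text{or}\qquad\lambda=\Lambda_h\ \text{ and }\ m>p-1.$$
The supremum is bounded in terms of $n,D,h,\lambda,m$ only. On $\mathbb H^n_{-a^2}$, with $h=(n-1)a$, \eqref{aim} fails for every other pair $(\lambda,m)$ and every $\beta>0$.
\end{thm}

The case $\lambda=0$ is \eqref{BS} without the Ricci bound. To our knowledge, the case $\lambda=\Lambda_h$ is new even on the hyperbolic space when $k\ge2$ and $p\ne2$. The Lebesgue measure of the Poincar\'e ball is finite and smaller than the hyperbolic measure, so this case also gives Nguyen's endpoint inequality for all $1\le k<n$.

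The next result says that \eqref{aim} is decided by the first term of the series $E_m$.

\begin{thm}\label{theorem3}
Let $(M,g)$ be a Hadamard manifold, $\lambda\in\R$ and $m\ge1$. If $D$ is a gradient of order $\alpha\ge3$ and $\lambda=\Lambda(M)>0$, assume also \eqref{cheeger} for some $h>0$. Then \eqref{aim} holds if and only if $\beta\le\beta_0$ and there is $C$ such that
\begin{equation}\label{sobolev}
\|u\|_{mp'}^p\le C\,Q_\lambda(u)\qquad\text{for all }u\in\X.
\end{equation}
\end{thm}

We do not know whether the additional assumption can be dropped in the one case where it is made. For $k=1$, $\lambda=0$, $m=n-1$ and curvature bounded below, the equivalence is due to \cite{FMQ}.

The inequality with exact growth needs no hypothesis on the Hadamard manifold.

\begin{thm}\label{theorem4}
For $1\le q<\infty$ there is $C=C(n,D,q)$ such that, on every Hadamard manifold of dimension $n$,
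\begin{equation}\label{exact}
\int_{\{|u|\ge1\}}\frac{e^{\beta_0|u|^{p'}}}{|u|^{q/(p-1)}}\,d\mu\le C\,\|u\|_q^q\qquad\text{for all }u\in\X\text{ with }\|Du\|_p\le1.
\end{equation}
\end{thm}

The asymptotic formula of \cite{BS} for the best Sobolev constants extends to all these situations.

\begin{cor}\label{cor}
If \eqref{aim} holds with $\beta=\beta_0$, then $S_q=\inf_{u\in\X\setminus\{0\}}Q_\lambda(u)/\|u\|_q^p$ satisfies
$$\lim_{q\to\infty}q^{p-1}S_q=(p'e\beta_0)^{p-1}.$$
\end{cor}

Proofs of the generalized Cartan--Hadamard isoperimetric conjecture were announced recently \cite{OAI,ADNR}. Granting them, symmetrization carries inequalities over from the model spaces, as in \cite{Kr} for $k=1$, and gives another route to \eqref{BS} without the Ricci bound. We do not use these results. Symmetrization alone does not give Theorems \ref{theorem1} and \ref{theorem3}, which involve the constants of $M$ itself, or an endpoint that was unknown in the model space.

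Like \cite{A,Fonta,FonMo,BS}, we reduce the problem to a one-dimensional lemma by rearranging kernels. Without a lower curvature bound, balls may be arbitrarily large, so pointwise bounds on a kernel no longer control its rearrangement. We pair the pointwise bound with a bound on the mass of balls, and the two together give exactly the Euclidean estimate. For odd orders, the gradient of the Green function is replaced by a radial field, so that no gradient estimate is needed for the kernel. To handle $\lambda\ge0$ we truncate $(-\Delta)^\sigma u$ on a level set, in the spirit of \cite{LL,FMQ,MQ}.

Section 2 contains the preliminaries and the Poincar\'e type inequalities. The kernels are estimated in Section 3, and the main theorems are proved in Section 4.

\section{Notation and Preliminaries}
\subsection{Notation}
We write $d$ for the Riemannian distance, $\mu$ for the Riemannian measure, and $\lambda_1$ for the bottom of the $L^2$ spectrum of $-\Delta$. The heat semigroup is $P_t=e^{t\Delta}$, with kernel $H_t(x,y)$, and $H^0_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$. Except in Lemma \ref{test}, constants $C,c>0$ depend only on $n$, $D$ and the parameters in the statement being proved.

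The nonincreasing rearrangement of $|f|$ is $f^*$, and
$$f^{**}(\tau)=\frac1\tau\int_0^\tau f^*=\sup_{\mu(E)=\tau}\frac1\tau\int_E|f|\,d\mu .$$
We also use $\|u\|_{L^p+L^q}=\inf\{\|w_1\|_p+\|w_2\|_q:\ |u|\le w_1+w_2\}$.

For $\sigma>0$ let
$$G=\frac1{\Gamma(\sigma)}\int_0^\infty s^{\sigma-1}P_s\,ds,\qquad T_t=\frac1{\Gamma(\sigma)}\int_0^ts^{\sigma-1}P_s\,ds,$$
and for $\sigma=0$ let $G$ be the identity. Since $2\sigma<n$, \eqref{ultra} below shows that $G$ is defined on $L^1$. The space $\X$ consists of the functions $u=Gv$ with
$$v\in L^1\cap L^p\ \text{ (scalar case)},\qquad v\in W^{1,1}\cap W^{1,p}\ \text{ (gradient case)},$$
and we set $Du=v$ or $Du=\nabla v$, respectively. The function $v$ is determined by $u$, see \eqref{recover}. If $u\notin L^p$, then $Q_\lambda(u)$ is $-\infty$, $\|Du\|_p^p$ or $+\infty$ according as $\lambda>0$, $\lambda=0$ or $\lambda<0$.

Compactly supported functions belong to $\X$, as claimed above. Indeed $u=G(-\Delta)^\sigma u$ by the spectral theorem, because $0$ is not an eigenvalue. For noninteger $\sigma$ and $u\in C_c^\infty$, the formula $(-\Delta)^\sigma=c\int_0^\infty(I-P_t)^Nt^{-1-\sigma}dt$, with an integer $N>\sigma$, shows that $(-\Delta)^\sigma u\in L^1\cap L^\infty$.

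\subsection{Some results from geometry and semigroup theory}
In polar coordinates $y=\exp_x(r\vartheta)$, write $d\mu(y)=J(x,y)\,dr\,d\vartheta$. The following facts are classical; see \cite{chavel}, \cite[Chapter 6]{Besse} for the symmetry, and \cite{HS,Croke} for (ii).

\begin{thm}\label{geometry}
On a Hadamard manifold:
\begin{enumerate}
\item[(i)] $\Delta r\ge(n-1)/r$ for $r=d(x,\cdot)$, and $J/r^{n-1}$ is nondecreasing in $r$ with limit $1$ at $r=0$. Moreover $J(x,y)=J(y,x)$.
\item[(ii)] $|\partial\Omega|\ge c_n\,\mu(\Omega)^{1-1/n}$ for bounded smooth $\Omega$, with some $c_n>0$ depending only on $n$.
\item[(iii)] $K_g\le-a^2$ implies \eqref{cheeger} with $h=(n-1)a$, and \eqref{cheeger} implies $\lambda_1\ge h^2/4$.
\end{enumerate}
\end{thm}

The operators $P_t$ are positive symmetric contractions of every $L^q$, and $H_t(x,y)\le H_t^0(d(x,y))$ by \cite{DGM} (see Lemma \ref{heat}). By interpolation,
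\begin{equation}\label{ultra}
\|P_t\|_{q_1\to q_2}\le C\,t^{-\frac n2(\frac1{q_1}-\frac1{q_2})},\qquad1\le q_1\le q_2\le\infty,
\end{equation}
with an additional factor $e^{-c\lambda_1t}$ if $1<q_1\le q_2<\infty$. We use two more properties of symmetric submarkovian semigroups. The first is Stein's analyticity theorem \cite{Stein}: $\|\Delta^NP_t\|_{q\to q}\le C(q,N)t^{-N}$ for $1<q<\infty$. With \eqref{ultra} it gives
\begin{equation}\label{analytic}
\|\Delta^NP_t\|_{q\to\infty}\le C\,t^{-N-\frac n{2q}},\qquad1\le q<\infty .
\end{equation}
The second is the Stroock--Varopoulos inequality \cite{Var}. If $0\le f\in L^p$ and $w=P_tf$ with $t>0$, then $w^{p/2}\in W^{1,2}$ and
\begin{equation}\label{SV}
-\int_Mw^{p-1}\Delta w\,d\mu\ge\frac4{pp'}\,\|\nabla w^{p/2}\|_2^2 .
\end{equation}

\subsection{Poincar\'e type inequalities}
In this subsection $M$ satisfies \eqref{cheeger}. For $r>1$ and $y,z\ge0$ put $B_r(z,y)=z^r-y^r-ry^{r-1}(z-y)\ge0$. By homogeneity and strict convexity,
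\begin{equation}\label{bregman}
y^r\le C_\eps\,B_r(z,y)\qquad\text{if }z\le(1-\eps)y,\quad 0<\eps<1.
\end{equation}

\begin{lem}\label{first}
For $1<r<r_1<\infty$ and $w\in W^{1,r}(M)$,
$$\|\nabla w\|_r^r-(h/r)^r\|w\|_r^r\ge c\,\|w\|_{L^r+L^{r_1}}^r .$$
\end{lem}
\begin{proof}
By density we may take $w\in C_c^\infty(M)$. Call the left-hand side $\E$. Let $I(s)=\max(hs,c_ns^{1-1/n})$, so that $I(s)\ge2hs$ for $s\le s_0=(c_n/2h)^n$. For $s<s'$, the set $A=\{w^*(s')<|w|<w^*(s)\}$ has measure at most $s'-s$. The coarea formula gives
$$I(s)\big(w^*(s)-w^*(s')\big)\le\int_A|\nabla w|\le(s'-s)^{1-1/r}\Big(\int_A|\nabla w|^r\Big)^{1/r}.$$
Hence $w^*$ is locally Lipschitz and $\|\nabla w\|_r^r\ge\int_0^\infty|I\,(w^*)'|^r\,ds$.

Put $y(t)=e^{t/r}w^*(e^t)$, $z=y-ry'\ge0$ and $t_0=\log s_0$. Then $\int y^r=\|w\|_r^r$ and $z^r\,dt=|rs\,(w^*)'(s)|^r\,ds$. Also $\int y^{r-1}(z-y)=-\int(y^r)'=0$. Therefore
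$$(r/h)^r\,\E\ge\int_\R B_r(z,y)\,dt+\int_{-\infty}^{t_0}z^r\,dt .$$
By \eqref{bregman}, $y^r\le(2z)^r+CB_r(z,y)$. Thus $\int_0^{s_0}(w^*)^r\le C\E$, and so $y(t_0)^r\le C\E$. Again by \eqref{bregman},
$$(y^r)'=y^{r-1}(y-z)\le\eps y^r+C_\eps B_r(z,y).$$
Gronwall's lemma gives $w^*(s)^r\le C_\eps\,\E\,s^{\eps-1}$ for $s\ge s_0$. If $(1-\eps)r_1>r$, this bounds $w^*$ in $L^{r_1}(s_0,\infty)$ by $C\E^{1/r}$.
\end{proof}

\begin{thm}\label{PS}
For $p<q<\infty$ and $u\in\X$ we have $Q_{\Lambda_h}(u)\ge c\,\|u\|^p_{L^p+L^q}$.
\end{thm}
\begin{proof}
For $\sigma=0$ this is Lemma \ref{first}. Let $\sigma>0$ and $\gamma=h^2/(pp')$. It suffices to prove
\begin{equation}\label{deficit}
\E:=\|v\|_p^p-\gamma^{\sigma p}\|Gv\|_p^p\ge c\,\|Gv\|_{L^p+L^q}^p,\qquad v\in L^1\cap L^p .
\end{equation}
This is the assertion in the scalar case, while in the gradient case $Q_{\Lambda_h}(u)\ge(h/p)^p\E$ by Lemma \ref{first}. Since $|Gv|\le G|v|$, we may assume $v\ge0$.

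Let $v_t=e^{\gamma t}P_tv$. By \eqref{SV} and Lemma \ref{first} with exponents $2$ and $2q/p$,
\begin{equation}\label{decay}
-\frac d{dt}\|v_t\|_p^p\ge\frac4{p'}\Big(\|\nabla v_t^{p/2}\|_2^2-\frac{h^2}4\|v_t^{p/2}\|_2^2\Big)\ge c\,\|v_t\|_{L^p+L^q}^p .
\end{equation}
Now $\bar v:=\gamma^\sigma Gv=\int_0^\infty v_t\,d\nu(t)$, where $d\nu=\gamma^\sigma t^{\sigma-1}e^{-\gamma t}dt/\Gamma(\sigma)$ is a probability measure. Hence $\bar v\in L^p$ and
$$\E=\int_0^\infty\big(\|v\|_p^p-\|v_t\|_p^p\big)\,d\nu(t)+\int_0^\infty\!\!\int_MB_p(v_t,\bar v)\,d\mu\,d\nu(t).$$
Both integrands are nonnegative. Using \eqref{decay}, we find $t\in(1,2)$ with
$$\|v_t\|^p_{L^p+L^q}+\int_MB_p(v_t,\bar v)\,d\mu\le C\E .$$
By \eqref{bregman}, $\bar v\le2v_t+CB_p(v_t,\bar v)^{1/p}$, and \eqref{deficit} follows.
\end{proof}

\section{Estimates on the potentials}
In this section $M$ is an arbitrary Hadamard manifold.

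\subsection{Statements}
The first estimate has the form of O'Neil's inequality in $\R^n$, with the same leading constant.

\begin{thm}\label{oneil}
Let $u=Gv\in\X$ and $f=|Du|$. For every $\tau>0$,
\begin{equation}\label{ON}
(G|v|)^{**}(\tau)\le\int_\tau^\infty\frac{f^*(s)}{(\beta_0s)^{1/p'}}\Big[1+C\Big(\frac\tau s\Big)^{1/n}\Big]ds+\frac C{\tau^{1/p'}}\int_0^\tau f^*(s)\,ds .
\end{equation}
\end{thm}

For $\alpha=1$ the proof applies to every $w\in W^{1,1}(M)$. With H\"older's inequality it gives, for $1\le\rho<n$,
\begin{equation}\label{sob}
w^{**}(\tau)\le C\int_0^\infty|\nabla w|^*(s)\max(s,\tau)^{\frac1n-1}ds\le C\,\tau^{\frac1n-\frac1\rho}\|\nabla w\|_\rho .
\end{equation}

\begin{thm}\label{smooth}
Let $\sigma>0$ and $1\le q<\infty$. For $u=Gv\in\X$ and $t>0$,
$$\|u-T_tv\|_\infty\le C\,t^{-\frac n{2q}}\|u\|_q,\qquad\|u-T_1v\|_\infty\le C\,\|u\|_{L^p+L^q}.$$
\end{thm}

Given $V>0$, define the \emph{profile of $u$ at scale $V$} by
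$$\phi(\eta)=(Ve^{-\eta})^{1/p}\,|Du|^*(Ve^{-\eta}),\qquad\eta\in\R .$$
Then $\int_\R\phi^p=\|Du\|_p^p$. With $\theta=\min(1/n,1/p')$, inequality \eqref{ON} implies
\begin{equation}\label{ONlog}
\beta_0^{1/p'}(G|v|)^{**}(Ve^{-\xi})\le\int_{-\infty}^\xi\phi+C\int_\R\phi(\eta)e^{-\theta|\xi-\eta|}d\eta .
\end{equation}
The integral over $(-\infty,0)$ can be traded for a norm of $u$.

\begin{thm}\label{local}
Let $1\le q<\infty$, $V>0$, and let $\phi$ be the profile of $u\in\X$ at scale $V$. For $\xi\ge0$,
$$\beta_0^{1/p'}u^*(Ve^{-\xi})\le\int_0^\xi\phi+C\int_\R\phi(\eta)\big(e^{-\theta|\xi-\eta|}+e^{-\theta|\eta|}\big)d\eta+CV^{-1/q}\|u\|_q .$$
\end{thm}

\subsection{Proofs of Theorems}
Let $\Psi:(0,\infty)\to(0,\infty)$ be nonincreasing. We say that a function $K\ge0$ on $M$ is \emph{dominated by $\Psi$ at $x$} if
$$K\le\Psi(d(x,\cdot))\qquad\text{and}\qquad\int_{B(x,R)}K\,d\mu\le\int_{\{z\in\R^n:\,|z|<R\}}\Psi(|z|)\,dz\quad\text{for all }R>0.$$
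The following lemma is the classical comparison for the heat equation \cite{DGM}.

\begin{lem}\label{heat}
$H_t(x,\cdot)$ is dominated by $H_t^0$ at $x$.
\end{lem}
\begin{proof}
Let $\psi\ge0$ be a smooth radial nonincreasing function on $\R^n$. Its Euclidean heat evolution $w(t,r)$ is nonincreasing in $r$. With $r=d(x,\cdot)$ we have on $M$
$$(\partial_t-\Delta)\,w(t,r)=-\partial_rw\cdot\Big(\Delta r-\frac{n-1}r\Big)\ge0 .$$
Since $P_t$ is the increasing limit of the Dirichlet semigroups of balls, the maximum principle gives $P_t(\psi(r))\le w(t,r)$. For the pointwise bound, take $\psi=H^0_\eps$ and let $\eps\to0$. For the bound on balls, let $\psi$ decrease to the indicator function of a ball and evaluate at $x$.
\end{proof}

Put $\Phi(r)=c_Dr^{\alpha-n}$. By \eqref{beta0}, the rearrangement of $\Phi(|z|)$ in $\R^n$ is $\Phi^*(s)=(\beta_0s)^{-1/p'}$.

\begin{lem}\label{major}
{\rm (i)} If $K$ is dominated by $\Phi$ at some point, then
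\begin{equation}\label{maj}
\int_EK\,d\mu\le\int_0^{\mu(E)}\Phi^*(s)\,ds\qquad\text{for all measurable }E\subset M.
\end{equation}
{\rm (ii)} If $K\ge0$ satisfies \eqref{maj} and $K\le b\,\tau^{-1/p'}$, then for $f\ge0$
$$\int_MKf\,d\mu\le\int_\tau^\infty f^*\Phi^*\,ds+C_b\,\tau^{-1/p'}\int_0^\tau f^*\,ds .$$
\end{lem}
\begin{proof}
(i) Let the Euclidean ball of radius $R$ have volume $\mu(E)\in(0,\infty)$, and put $\chi(r)=(1-\Phi(R)/\Phi(r))_+$. The pointwise bound gives $(K-\Phi(R))_+\le K\,\chi(d(x,\cdot))$. Since $\chi$ is nonincreasing, it is a superposition of indicator functions of intervals $(0,r)$. So the bound on balls gives
$$\int_M(K-\Phi(R))_+\,d\mu\le\int_{\R^n}\Phi\chi\,dz=\int_{|z|<R}\Phi\,dz-\Phi(R)\mu(E).$$
As $K\le\Phi(R)+(K-\Phi(R))_+$, \eqref{maj} follows.

(ii) Let $\kappa=\Phi^*$ on $(\tau,\infty)$ and $\kappa=\max(b,p\beta_0^{-1/p'})\tau^{-1/p'}$ on $(0,\tau]$. Then $\int_EK\le\int_0^{\mu(E)}\kappa$. This follows from the pointwise bound if $\mu(E)\le\tau$, and from \eqref{maj} otherwise. Apply it to $E=\{f>t\}$ and integrate in $t$.
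\end{proof}

\begin{proof}[Proof of Theorem \ref{oneil}]
{\it Case 1: the scalar case, or $\alpha=1$.} Here $G|v|(x)\le\int K(x,y)f(y)\,d\mu(y)$, with a symmetric kernel $K$ such that $K(x,\cdot)$ is dominated by $\Phi$ at $x$.

In the scalar case, $K$ is the kernel of $G$. Domination follows from Lemma \ref{heat} and the identity
\begin{equation}\label{riesz}
\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}H^0_t(r)\,dt=\frac{\Gamma(\frac n2-\sigma)}{\pi^{n/2}4^\sigma\Gamma(\sigma)}\,r^{2\sigma-n}.
\end{equation}
For $\alpha=1$, first take $v\in C_c^\infty$. Integrating along the rays from $x$ and averaging over directions gives the kernel $K=1/(\omega_{n-1}J)$ of \cite{YSK}. It is symmetric and at most $\Phi(d(x,y))$ by Theorem \ref{geometry}, and its integral over $B(x,R)$ is $R=\int_{|z|<R}\Phi$.

Let $\mu(E)=\tau$ and $K_E(y)=\tau^{-1}\int_EK(x,y)\,d\mu(x)$. As an average of the functions $K(x,\cdot)$, the function $K_E$ satisfies \eqref{maj}. By symmetry and \eqref{maj}, $K_E\le p(\beta_0\tau)^{-1/p'}$. Since $\tau^{-1}\int_EG|v|\le\int K_Ef$, Lemma \ref{major}(ii) gives \eqref{ON}. For $\alpha=1$, both sides of \eqref{ON} are continuous on $W^{1,1}$, so the estimate extends by density. This also proves \eqref{sob}.

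{\it Case 2: the gradient case with $\sigma\ge1$.} Write $G=T_t+G'$ with $t=\tau^{2/n}$. The operators $P_s$ contract $L^1$ and $L^\infty$, so $(T_t|v|)^{**}(\tau)\le C\tau^{2\sigma/n}v^{**}(\tau)$. By \eqref{sob},
\begin{equation}\label{lower}
\tau^{2\sigma/n}v^{**}(\tau)\le\frac C{\tau^{1/p'}}\int_0^\tau f^*\,ds+C\int_\tau^\infty\frac{f^*(s)}{s^{1/p'}}\Big(\frac\tau s\Big)^{2\sigma/n}ds ,
\end{equation}
which is bounded by the error terms in \eqref{ON}.

Fix $x$, and let $K'$ be the kernel of $G'$ with pole $x$. Then $K'\le C\tau^{2\sigma/n-1}$. By Lemma \ref{heat} and \eqref{riesz}, $K'$ is dominated at $x$ by $2\sigma c_Dr^{2\sigma-n}$. In polar coordinates at $x$, define
$$L(r,\vartheta)=\frac1{J(r,\vartheta)}\int_0^rK'(\rho,\vartheta)J(\rho,\vartheta)\,d\rho .$$
For $v\in C_c^\infty$ we have $|v(\rho,\vartheta)|\le\int_\rho^\infty|\nabla v|(r,\vartheta)\,dr$. Fubini's theorem then gives
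\begin{equation}\label{radial}
G'|v|(x)\le\int_ML\,|\nabla v|\,d\mu .
\end{equation}
Since $J(\rho,\vartheta)/J(r,\vartheta)\le(\rho/r)^{n-1}$, we have both $L\le\Phi(r)$ and $L\le C\tau^{2\sigma/n-1}r$. Using the first bound for $r\ge\tau^{1/n}$ and the second otherwise, we get $L\le C\tau^{-1/p'}$. As $K'$ and $L$ are bounded, \eqref{radial} extends to $W^{1,1}$. Finally,
$$\int_{B(x,R)}L\,d\mu=\int_0^R\Big(\int_{B(x,r)}K'\,d\mu\Big)dr\le\int_0^R\omega_{n-1}c_Dr^{2\sigma}\,dr=\int_{|z|<R}\Phi\,dz .$$
Thus $L$ is dominated by $\Phi$ at $x$, and Lemma \ref{major} bounds $G'|v|(x)$ by the right-hand side of \eqref{ON}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Fix an integer $N>\sigma$ and let
$$A_s=\frac1{\Gamma(N-\sigma)}\int_0^\infty\rho^{N-\sigma-1}(-\Delta)^NP_{s+\rho}\,d\rho .$$
By \eqref{analytic}, $\|A_s\|_{q\to\infty}\le Cs^{-\sigma-n/2q}$. The integral defining $u=Gv$ converges absolutely in $L^1+L^{q_0}$ for large finite $q_0$. So Fubini's theorem, the Beta integral and $N$ integrations by parts give
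\begin{equation}\label{recover}
A_su=\frac1{\Gamma(N)}\int_0^\infty\rho^{N-1}(-\partial_\rho)^NP_{s+\rho}v\,d\rho=P_sv .
\end{equation}
Therefore $u-T_tv=\Gamma(\sigma)^{-1}\int_t^\infty s^{\sigma-1}A_su\,ds$. This is a linear operator in $u$, of norm at most $Ct^{-n/2q}$ from $L^q$ to $L^\infty$. Both estimates follow.
\end{proof}

We now define the \emph{splitting at scale $V$} of $u=Gv\in\X$. Let $\ell=v^*(V)$.
\begin{itemize}
\item In the gradient case, put $v_1=(|v|-\ell)_+\operatorname{sgn}v$.
\item In the scalar case, put $v_1=v\mathbf 1_E$, where $\mu(E)=V$ and $\{|v|>\ell\}\subset E\subset\{|v|\ge\ell\}$.
\end{itemize}
Let $v_2=v-v_1$ and $u_i=Gv_i\in\X$. Then $v_1$ and $Du_1$ vanish outside a set of measure at most $V$, and
\begin{equation}\label{split}
|v_2|\le\ell,\qquad|Du|^p=|Du_1|^p+|Du_2|^p\quad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Split $u$ at scale $V$. The profile of $u_1$ is at most $\phi\,\mathbf 1_{(0,\infty)}$, so \eqref{ONlog} bounds $G|v_1|$ as required. If $\sigma=0$, it remains to note that $|u_2|\le u^*(V)\le V^{-1/q}\|u\|_q$. If $\sigma>0$, take $t=V^{2/n}$. Theorem \ref{smooth} gives
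$$|u|\le G|v_1|+|T_tv_2|+|u-T_tv|\le G|v_1|+CV^{2\sigma/n}v^{**}(V)+CV^{-1/q}\|u\|_q .$$
By \eqref{lower}, which is trivial in the scalar case, $V^{2\sigma/n}v^{**}(V)\le C\int\phi(\eta)e^{-\theta|\eta|}d\eta$.
\end{proof}

\section{Proof of Theorems}
\subsection{Adams' lemma and test functions}
We need a variant of the Adams--Garsia lemma \cite{A}; compare \cite{FonMo}. The proof follows that of \cite{A}.

\begin{lem}\label{garsia}
Let $\phi\ge0$ on $\R$ and $\eps\ge0$ satisfy $\int\phi^p+\eps^p\le1$. Suppose that for $\xi\ge0$
$$0\le U(\xi)\le\int_0^\xi\phi+\int_\R g_\xi\phi+b\eps,\qquad\text{where } g_\xi\ge0,\quad\|g_\xi\|_1+\|g_\xi\|_\infty\le b .$$
Then $\int_0^\infty e^{U(\xi)^{p'}-\xi}\,d\xi\le C(p,b)$.
\end{lem}
\begin{proof}
Translate $\phi$ and $g_\xi$ on $(-\infty,0)$ by one unit to the left, and set $\phi=\eps$, $g_\xi=b$ on $(-1,0)$. This reduces the lemma to $\eps=0$. The function $a_\xi=\mathbf 1_{(0,\xi)}+g_\xi$ satisfies $\int_Ia_\xi^{p'}\le|I\cap(0,\xi)|+B$ for every interval $I$, with $B=B(p,b)\ge1$. So $F(\xi)=\xi-U(\xi)^{p'}\ge-B$, and it suffices to show that $|\{F\le t\}|\le Ct$ for $t\ge B$.

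Let $\xi<\xi'$ lie in $\{F\le t\}$ with $\xi\ge Nt$, where $N\ge2$ is to be chosen. Put $X=\xi+B$ and $L=\int_\xi^\infty\phi^p$. H\"older's inequality on each side of $\xi$ gives
$$(X-2t)^{1/p'}\le U(\xi)\le X^{1/p'}(1-L/p)+B^{1/p'}L^{1/p}.$$
Dividing by $X^{1/p'}$ and using Young's inequality, we get $L\le Ct/X$. Write $\xi'-\xi=2t+\delta X$ and suppose that $\delta X\ge t$. The same splitting gives
$$X^{1/p'}(1+\delta)^{1/p'}\le U(\xi')\le X^{1/p'}+(4\delta X)^{1/p'}L^{1/p}.$$
Hence $\min(\delta,\delta^{1/p'})\le C\delta^{1/p'}(t/X)^{1/p}$. For $N$ large this forces $\delta<1$, and then $\delta X\le Ct$. Thus $\{F\le t\}\setminus[0,Nt]$ has diameter at most $Ct$.
\end{proof}

\begin{rem}
Lemma \ref{garsia} and \eqref{ONlog} already give Adams' original inequality on every Hadamard manifold:
$$\int_\Omega e^{\beta_0|u|^{p'}}d\mu\le C(n,k)\,\mu(\Omega)\qquad\text{for }u\in C_c^k(\Omega)\text{ with }\|\nabla^ku\|_p\le1.$$
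For $k=1$ this answers the question of \cite{FMQ}.
\end{rem}

\begin{lem}\label{test}
Fix $x_0\in M$. There are $u_\eps\in\X$ such that, as $\eps\to0$, $\|Du_\eps\|_p=1$, $\|u_\eps\|_p\to0$, and
$$u_\eps\ge(1-o(1))\big(n\beta_0^{-1}\log(1/\eps)\big)^{1/p'}\quad\text{on }B(x_0,\eps).$$
Consequently \eqref{aim} fails for $\beta>\beta_0$, whatever $\lambda$ and $m$ are.
\end{lem}
\begin{proof}
For $D=\pm\nabla^k$, take Adams' test functions in normal coordinates, as in \cite{A,Fonta} and \cite[Section 4]{BS}. They belong to $C_c^k(M)$, and their computation is local.

For the general scalar case, put $L=\log(1/\eps)$, $r=d(x_0,\cdot)$ and $f=r^{-\alpha}\mathbf 1_{\{\eps<r<1\}}$. Then $\|f\|_p^p=\omega_{n-1}L+O(1)$, and $f$ stays bounded in $L^\rho$ for each $\rho<p$. Let $R=(1-\Delta)^{-1}$ and $u=R^\sigma f$. Then $u=Gv$ with
$$v=(I-R)^\sigma f=f+\sum_{j\ge1}(-1)^j\binom\sigma jR^jf\ \in L^1\cap L^p,$$
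because the coefficients are absolutely summable and $R$ contracts every $L^q$. By \eqref{ultra}, $R$ and $R^\sigma$ map $L^\rho$ to $L^p$ for $\rho$ close to $p$. So $\|u\|_p+\|v-f\|_p=O(1)$.

By the short time asymptotics of $H_t$ (see \cite{chavel}) and \eqref{riesz}, the kernel of $R^\sigma$ is at least $(1-o(1))\Phi(d(x,y))$ as $x,y\to x_0$. Integrating over $\{\eps/\delta<r<\delta\}$ with $\delta$ small, we find $u\ge(1-o(1))c_D\omega_{n-1}L$ on $B(x_0,\eps)$. Take $u_\eps=u/\|v\|_p$.

For the last assertion, note that $Q_\lambda(u_\eps)\to1$ and $\mu(B(x_0,\eps))\ge c\eps^n$.
\end{proof}

\subsection{Exact growth}
\begin{proof}[Proof of Theorem \ref{theorem4}]
Assume $0<V_0:=\|u\|_q^q<\infty$, and note that $\mu\{|u|\ge1\}\le V_0$. Let $U(\zeta)=\beta_0^{1/p'}u^*(V_0e^{-\zeta})$ and $Z=\{\zeta\ge0:U(\zeta)\ge\beta_0^{1/p'}\}$. We must show that
\begin{equation}\label{goal}
\int_Ze^{U^{p'}-\zeta}\,U^{-q/(p-1)}\,d\zeta\le C .
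\end{equation}
Let $\phi$ be the profile at scale $V_0$. Theorem \ref{local} gives $U(\zeta)\le\int_0^\zeta\phi+C$. Choose $\zeta_0\ge0$ such that $\phi^p$ has integral at most $1/2$ on each of $(0,\zeta_0)$ and $(\zeta_0,\infty)$. With $\rho=\min(1,\zeta_0/\zeta)$,
$$\int_0^\zeta\phi\le2^{-1/p}\big(\rho^{1/p'}+(1-\rho)^{1/p'}\big)\,\zeta^{1/p'}.$$
The coefficient of $\zeta^{1/p'}$ attains its maximum $1$ only at $\rho=1/2$. So it is at most $1-2\delta$, with $\delta=\delta(p)>0$, unless $\frac32\zeta_0\le\zeta\le3\zeta_0$.

Fix a large constant $C_1$. The points of $Z$ where $\zeta\le C_1$ or $U\le(1-\delta)\zeta^{1/p'}$ contribute a bounded amount to \eqref{goal}. The set $Z'$ of remaining points lies in $[\frac32\zeta_0,3\zeta_0]$. If it is not empty, then $\zeta_0\ge1$ and $c\,\zeta_0^{1/p'}\le U\le C\zeta_0^{1/p'}$ on $Z'$.

Apply Theorem \ref{local} again, now at scale $V=V_0\zeta_0^{q/p}$, with $\xi=\zeta+\frac qp\log\zeta_0$. It gives $U(\zeta)\le W(\xi)+C\zeta_0^{-1/p}$, where $W$ satisfies the hypothesis of Lemma \ref{garsia}. On $Z'$ we therefore have
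$$U^{p'}\le W^{p'}+CU^{p'-1}\zeta_0^{-1/p}\le W^{p'}+C,\qquad e^{-\zeta}U^{-q/(p-1)}\le Ce^{-\zeta}\zeta_0^{-q/p}=Ce^{-\xi}.$$
Lemma \ref{garsia} now proves \eqref{goal}.
\end{proof}

\begin{rem}
For $\nabla^k$ and $q=p$, on no Hadamard manifold can $\beta_0$ be increased or the power in the denominator be decreased. Indeed, test the inequality with $\varphi(R\exp_{x_0}^{-1}(\cdot))$, where $\varphi\in C_c^\infty(\R^n)$, and let $R\to\infty$. The same inequality would follow in $\R^n$, where it is false \cite{MaSa}.
\end{rem}

\subsection{From Sobolev to Adams}
\begin{prop}\label{key}
Let $\lambda\in\R$ and $p\le q<\infty$, and suppose that
\begin{equation}\label{hyp}
\|u\|^p_{L^p+L^q}\le C_0\,Q_\lambda(u)\qquad\text{for all }u\in\X .
\end{equation}
If $\lambda>0$, $q>p$ and $D$ is a gradient of order $\alpha\ge3$, assume also \eqref{cheeger}. Then every $u\in\X$ with $Q_\lambda(u)\le1$ satisfies
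$$\int_M\min(|u|,1)^q\,d\mu+\int_{\{|u|\ge1\}}e^{\beta_0|u|^{p'}}d\mu\le C,$$
where $C$ depends only on $n,D,\lambda,q,C_0$, and on $h$ when \eqref{cheeger} is assumed.
\end{prop}
\begin{proof}
Write $Q=Q_\lambda$. The first integral is bounded by \eqref{hyp}, and hence so is $\mu\{|u|\ge1\}$. Since $u^*$ is nonincreasing, it suffices to prove
\begin{equation}\label{goal2}
\int_0^\infty\exp\big(\beta_0\,u^*(Ve^{-\xi})^{p'}-\xi\big)\,d\xi\le C
\end{equation}
for one $V\in(0,1]$ depending only on the data. If $\lambda<0$, this follows from Theorem \ref{local}, with $V=1$ and exponent $p$, and Lemma \ref{garsia}, with $\eps^p=|\lambda|\,\|u\|_p^p$.

Assume from now on that $\lambda\ge0$. Define $q_*\in(1,p]$ by $1/q_*=1-(p-1)/q$. By H\"older's inequality and \eqref{hyp},
\begin{equation}\label{cross}
\int_M|u|^{p-1}|w|\,d\mu\le C\,Q(u)^{1/p'}\big(\|w\|_p+\|w\|_{q_*}\big),\qquad u\in\X .
\end{equation}

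\medskip\noindent{\it Step 1: If $\lambda>0$, there is $\rho\in(1,p)$ such that}
\begin{equation}\label{gain}
\|u\|_p+\|u\|_{q_*}\le C\,\|Du\|_\rho
\end{equation}
{\it for all $u=Gv\in\X$ such that $v$ vanishes outside a set of measure $1$.}

Suppose first that $\sigma=0$ or $\lambda_1\ge c>0$. Then $G$ is bounded on $L^r$ for $1<r<\infty$. If $\sigma>0$, it also maps $L^\rho$ to $L^p$ for $\rho<p$ close to $p$, by \eqref{ultra}. This proves \eqref{gain} in the scalar case. In the gradient case we add the estimate $\|v\|_p\le C\|\nabla v\|_\rho$, which follows from \eqref{sob} when $1/\rho<1/p+1/n$.

It remains to examine when $\lambda_1\ge c$. Since $Q\ge0$, we have $\lambda\|Gv\|_p^p\le\|DGv\|_p^p$ on $\X$. In the scalar case $G$ is thus bounded on $L^p$. By symmetry and interpolation it is bounded on $L^2$, so $\lambda_1\ge c$. Under \eqref{cheeger}, $\lambda_1\ge h^2/4$. This leaves gradients of order $\alpha\ge3$ with $q=p$, for which $q_*=p$.

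If $p\le2$, let $0\le f\in L^p$ and $w=P_1f$. As in \cite{CD}, H\"older's inequality, \eqref{SV} and analyticity give
$$\|\nabla w\|_p\le C\|w\|_p^{1-p/2}\|\nabla w^{p/2}\|_2\le C\|f\|_p .$$
Apply $Q\ge0$ to $G(w-\eps)_+$ and let $\eps\to0$. This shows that $GP_1$ is bounded on $L^p$, hence on $L^2$, and again $\lambda_1\ge c$.

If $p>2$, we use \eqref{ON} instead. It gives $u^*(\tau)\le C\|Du\|_\rho\,\tau^{1/p-1/\rho}$ for $\tau\le1$, and $u^*(\tau)\le C\|Du\|_1\,\tau^{-1/p'}$ for $\tau\ge1$. These bounds are in $L^p$ when $p/2<\rho<p$, so \eqref{gain} holds.

\medskip\noindent{\it Step 2: In the gradient case, for all $V>0$ and $u=Gv\in\X$,}
\begin{equation}\label{level}
v^*(V)\le C_V\,Q(u)^{1/p}.
\end{equation}

For $\sigma=0$ this follows from \eqref{hyp}. Let $\sigma\ge1$, so that $p<n$. If $\lambda=0$ or $q=p$, then $\|\nabla v\|_p^p\le CQ(u)$, and \eqref{sob} applies.

In the remaining case \eqref{cheeger} holds. Split $u$ at a scale $W>0$ and let $F=\|\nabla v_1\|_p$. By \eqref{split}, the inequality $Q(u_2)\ge0$ and convexity,
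$$F^p\le Q(u)+\lambda\big(\|u\|_p^p-\|u_2\|_p^p\big)\le Q(u)+p\lambda\int_M|u|^{p-1}|u_1|\,d\mu .$$
The operator $G$ is bounded on $L^p$ and $L^{q_*}$, and $\|v_1\|_p\le CF$ by Lemma \ref{first}. Hence $\|u_1\|_p+\|u_1\|_{q_*}\le C(1+W^{1/q_*-1/p})F$. Since $1/q_*-1/p=(p-1)(1/p-1/q)$, inequality \eqref{cross} yields $F\le CQ(u)^{1/p}(1+W^{1/p-1/q})$. Therefore
$$v^*(W/2)-v^*(W)\le(W/2)^{-1/p}\|v_1\|_p\le C\,Q(u)^{1/p}\big(W^{-1/p}+W^{-1/q}\big).$$
Summing over $W=2^jV$, $j\ge1$, proves \eqref{level}.

\medskip\noindent{\it Step 3: Splitting the energy.} Let $Q(u)\le1$, and split $u$ at a scale $V\le1$. Let $\phi$ be the profile of $u_1$ at that scale; it vanishes on $(-\infty,0)$. We claim that, for suitable $V$ and $\delta>0$,
\begin{equation}\label{energy}
\int_0^\infty\phi^p\,\big(1-\tfrac12e^{-\delta\eta}\big)\,d\eta+\tfrac12Q(u_2)\le1 .
\end{equation}
For $\lambda=0$ this follows from \eqref{split}, with $V=\delta=1$. For $\lambda>0$, use
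$$|u|^p-|u_2|^p\le C\big(|u_2|^{p-1}|u_1|+|u_1|^p\big)$$
together with \eqref{cross} for $u_2$, \eqref{gain} for $u_1$, and Young's inequality. We obtain
$$Q(u)=\|Du_1\|_p^p+Q(u_2)-\lambda\big(\|u\|_p^p-\|u_2\|_p^p\big)\ge\int\phi^p+\tfrac12Q(u_2)-C\|Du_1\|_\rho^p,$$
with $C$ independent of $V$. For $\delta=1-\rho/p$, H\"older's inequality gives
$$\|Du_1\|_\rho^p=\Big(V^\delta\int_0^\infty\phi^\rho e^{-\delta\eta}d\eta\Big)^{p/\rho}\le CV^{\delta p/\rho}\int_0^\infty\phi^pe^{-\delta\eta}d\eta .$$
So \eqref{energy} holds for $V$ small enough. Fix such a $V$.

\medskip\noindent{\it Step 4: Conclusion.} Let $\ell=v^*(V)$. By Theorem \ref{smooth} and \eqref{hyp}, or trivially if $\sigma=0$,
$$\|u_2\|_\infty\le C\ell+CQ(u_2)^{1/p}.$$
In the scalar case, $\ell\le\|v_1\|_1/V\le C\int_0^\infty\phi\,e^{-\eta/p'}d\eta$. In the gradient case, $\ell=v_2^*(V/2)\le CQ(u_2)^{1/p}$, by \eqref{level} applied to $u_2$. Combining this with \eqref{ONlog} for $u_1$, we get
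$$\beta_0^{1/p'}u^*(Ve^{-\xi})\le\int_0^\xi\phi+C\int_0^\infty\phi(\eta)\big(e^{-\theta|\xi-\eta|}+e^{-\theta\eta}\big)d\eta+CQ(u_2)^{1/p}.$$
On $(0,\infty)$ put $\psi=\phi\,(1-\frac12e^{-\delta\eta})^{1/p}$, so that $\phi\le\psi\,(1+e^{-\delta\eta})$. By \eqref{energy}, Lemma \ref{garsia} applies to $\psi$ with $\eps^p=Q(u_2)/2$. This proves \eqref{goal2}.
\end{proof}

\subsection{Proofs of the main results}
In each theorem, the condition $\beta\le\beta_0$ is necessary by Lemma \ref{test}. For sufficiency we use the inequality
\begin{equation}\label{reg}
\int_ME_m\big(\beta_0|u|^{p'}\big)\,d\mu\le e^{\beta_0}\int_M\min(|u|,1)^{mp'}d\mu+\int_{\{|u|\ge1\}}e^{\beta_0|u|^{p'}}d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem1}]
We have $Q_\lambda(u)\ge(\Lambda(M)-\lambda)\|u\|_p^p$, which is \eqref{hyp} with $q=p$. Since $mp'\ge p$, Proposition \ref{key} and \eqref{reg} finish the proof.
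\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Theorem \ref{PS} shows that $\Lambda(M)\ge\Lambda_h$. If $\lambda<\Lambda_h$, then \eqref{hyp} holds with $q=p$ and $C_0=(\Lambda_h-\lambda)^{-1}$. If $\lambda=\Lambda_h$ and $m>p-1$, then Theorem \ref{PS} gives \eqref{hyp} with $q=mp'>p$. In both cases Proposition \ref{key} and \eqref{reg} give the uniform bound.

Now let $M=\mathbb H^n_{-a^2}$ and $h=(n-1)a$. By homogeneity, \eqref{aim} implies \eqref{sobolev}, so it suffices to disprove \eqref{sobolev}. Let $r$ be the distance to a point, and let $v_j=e^{-hr/p}\chi(r/j)$ with $0\ne\chi\in C_c^\infty(1,2)$. Put $\gamma=h^2/(pp')$. Since $\Delta r=h\coth(ar)$, as $j\to\infty$
$$\|\nabla v_j\|_p=(h/p+o(1))\|v_j\|_p,\qquad\|(\Delta+\gamma)v_j\|_p=o(\|v_j\|_p).$$
By \eqref{decay}, $e^{\gamma t}P_t$ contracts $L^p$, so $\|e^{\gamma t}P_tv_j-v_j\|_p\le t\|(\Delta+\gamma)v_j\|_p$. Integrating against $\nu$ when $\sigma>0$, we get $\|\gamma^\sigma Gv_j-v_j\|_p=o(\|v_j\|_p)$. Hence $\Lambda(M)=\Lambda_h$. This excludes $\lambda>\Lambda_h$, and also $\lambda=\Lambda_h$ with $mp'=p$.

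If $mp'<p$, add $N$ isometric copies of a fixed nonzero function in $C_c^\infty$ and move them far apart. The left-hand side of \eqref{sobolev} grows like $N^{p/(mp')}$ and the right-hand side at most like $N$. So \eqref{sobolev} fails for every $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
As noted above, \eqref{aim} implies \eqref{sobolev}. Conversely, assume \eqref{sobolev} and put $q=mp'$. Then $\lambda\le\Lambda(M)$, and the first term on the right of \eqref{reg} is bounded. For the second term we verify the hypotheses of Proposition \ref{key}.

If $\lambda<\Lambda(M)$, then \eqref{hyp} holds with exponent $p$. If $\lambda=\Lambda(M)$ and $q\ge p$, then \eqref{hyp} holds with exponent $q$, and \eqref{cheeger} is available whenever it is required. Finally, let $\lambda=\Lambda(M)$ and $q<p$. Theorem \ref{theorem4} and homogeneity give
$$\|u\|_p^p\le C\|u\|_q^q\|Du\|_p^{p-q}\le\eps\big(Q_\lambda(u)+\lambda\|u\|_p^p\big)+C_\eps\|u\|_q^p .$$
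Taking $\eps$ small, we again obtain \eqref{hyp} with exponent $p$.
\end{proof}

\begin{rem}
In the scalar case with $\lambda=0$, Theorem \ref{theorem3} becomes a geometric criterion. For $m=p-1$, \eqref{sobolev} means that $\lambda_1>0$. For $m>p-1$, Varopoulos' theorem \cite[Chapter II]{VSC} shows that \eqref{sobolev} is equivalent to $\sup_xH_t(x,x)\le Ct^{-\kappa/2}$ for $t\ge1$, where $\kappa=nm/(m+1-p)$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
The maximum of $t^qe^{-\beta_0t^{p'}}$ over $t>0$ is $(q/(p'e\beta_0))^{q/p'}$. So for $q\ge mp'$ and $Q_\lambda(u)\le1$, \eqref{aim} gives
$$\|u\|_q^q\le C+C\big(q/(p'e\beta_0)\big)^{q/p'},$$
with $C$ independent of $q$. This proves that $\liminf q^{p-1}S_q\ge(p'e\beta_0)^{p-1}$.

For the opposite inequality, use Lemma \ref{test} with $n\log(1/\eps)=q/p'$. Then $Q_\lambda(u_\eps)\to1$ and
$$\|u_\eps\|_q^p\ge(1-o(1))\Big(\frac q{p'\beta_0}\Big)^{p-1}(c\,\eps^n)^{p/q}=(1-o(1))\Big(\frac q{p'e\beta_0}\Big)^{p-1}.\qedhere$$
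\end{proof}

\end{document}
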